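\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\def\qed{{\hfill $\Box$}}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large \bf An Elementary Approach to the\medskip\\
Eastwood--Isaev Homogeneous Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
Eastwood and Isaev exhibited four homogeneous domains in $\CC^4$ without bounded realisations and found all automorphisms of these domains and of their boundaries. We give a short proof of their results that uses neither normal forms nor Lie theory. Every automorphism extends to $\CC^4$. It then permutes a family of parallel complex lines, because two distinct points lie on the same line precisely when their Segre varieties are disjoint. What remains is linear algebra.
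\end{quotation}

\pagestyle{myheadings}
\markboth{The Eastwood--Isaev Domains}{The Eastwood--Isaev Domains}
\setcounter{section}{-1}
\section{Introduction}

Bounded homogeneous domains have a well-developed structure theory, built on their realisation as Siegel domains (see \cite{P-S}). Much less is known about homogeneous domains that have no bounded realisation, and explicit examples play a large part in their study (see, e.g., \cite{P}, \cite{EEI}, \cite{EMS}). Starting from tubes over affinely homogeneous domains in $\RR^4$, Eastwood and Isaev \cite{EI} arrived at the hypersurfaces
$$
M_{\pm}:=\left\{\re z_4=z_1\ov{z_2}+z_2\ov{z_1}+|z_3|^2\pm|z_1|^4\right\}\subset\CC^4 .
$$
They proved that the two sides $D^>_\pm$, $D^<_\pm$ of $M_\pm$ are homogeneous and have no bounded realisation. They also proved that the automorphism groups of $D^>_\pm$, $D^<_\pm$ and $M_\pm$ all equal an explicit 13-dimensional group $P_\pm$ of polynomial mappings. These are Theorems 1.1, 2.1 and 2.2 of \cite{EI}, and we prove all three under the same numbers.

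The difficulty lies in showing that there are no automorphisms outside $P_\pm$. In \cite{EI} the group $\Aut(M_\pm)$ is made into a Lie group by Tanaka's theorem \cite{T}. Its dimension is bounded by means of the Chern--Moser normal form \cite{CM}, Ezhov's linearisation theorem \cite{E}, results of Beloshapka \cite{B} and Loboda \cite{L}, and an analysis of the large subgroups of $U(2,1)$. A further argument shows that it is connected. Remark 2.5 of \cite{EI} records an observation of Ezhov that the subgroup analysis can be replaced by an inspection of the proof in \cite{E}. Later Ezhov and Isaev \cite{EzI} found the stability groups of the analogous hypersurfaces in all dimensions, again within normal form theory. These methods also apply to germs of automorphisms, which we do not consider.

The three theorems concern global automorphisms, and our proof takes advantage of this. Since $M_\pm$ is invariant under dilations, local holomorphic extension improves at once to extension to all of $\CC^4$. An automorphism of $\CC^4$ preserving $M_\pm$ takes disjoint Segre varieties to disjoint Segre varieties, and the fundamental theorem of algebra then shows that its first three components do not depend on $z_4$. After that the automorphism is found by comparing coefficients. The only result of CR geometry that we quote is Lewy's classical extension theorem. For the automorphisms of the domains even this can be replaced by the mean value property (see Remark \ref{mean}).

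Several ingredients come from earlier work. The group $P_\pm$, and the complex lines that exclude a bounded realisation, are taken from \cite{EI}. Extension of automorphisms to the whole space was used by Mukuno and Nagata \cite{MN} for the exterior of a Hermitian light cone. The invariance of Segre varieties, which we reprove, has been a standard tool since Webster's paper \cite{W}. Reading off a linear action from a polarised identity is a device familiar from Calabi's work \cite{C}. What we add is the use of dilations and of disjoint Segre varieties to reduce the problem to such an identity.

In Section \ref{exa} we fix notation and prove homogeneity. In Section \ref{autogr} we determine the automorphism groups.

\section{The Examples}\label{exa}

We write points of $\CC^4$ as $(z,w)$, with $z=(z_1,z_2,z_3)$ and $w=z_4$. Fix one of the two signs and set
\begin{gather*}
\langle z,\zeta\rangle:=z_1\ov{\zeta_2}+z_2\ov{\zeta_1}+z_3\ov{\zeta_3},\qquad
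Q(z,\zeta):=\langle z,\zeta\rangle\pm z_1^2\,\ov{\zeta_1}^{\,2},\\
r(z,w):=\re w-Q(z,z).
\end{gather*}
The Hermitian form $\langle\cdot,\cdot\rangle$ is non-degenerate of signature $(2,1)$, and
$$
D^>_\pm=\{r>0\},\qquad D^<_\pm=\{r<0\},\qquad M_\pm=\{r=0\}.
$$
For $q>0$ the dilation
$$
\delta_q(z,w):=(qz_1,q^3z_2,q^2z_3,q^4w)
$$
satisfies $r\circ\delta_q=q^4r$. For $a=(\rho,\sigma,\tau)\in\CC^3$ and $u\in\RR$ consider the following triangular automorphism of $\CC^4$:
\begin{equation}\label{T}
T_{a,u}:\quad
\begin{array}{l}
z_1\mapsto z_1+\rho,\\
z_2\mapsto z_2+\sigma\mp2\ov{\rho}z_1(z_1+\rho),\\
z_3\mapsto z_3+\tau,\\
w\mapsto w+2\langle z,a\rangle\mp2\ov{\rho}^2z_1^2+Q(a,a)+iu.
\end{array}
\end{equation}
Denote its first three components by $z'$. Since $|z_1+\rho|^2-4\re(\ov\rho z_1)=|z_1-\rho|^2$, we have
\begin{align*}
Q(z',z')&=\langle z+a,z+a\rangle\mp4|z_1+\rho|^2\re(\ov\rho z_1)\pm|z_1+\rho|^4\\
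&=\langle z+a,z+a\rangle\pm|z_1^2-\rho^2|^2\\
&=Q(z,z)+2\re\left(\langle z,a\rangle\mp\ov\rho^2z_1^2\right)+Q(a,a).
\end{align*}
Hence $r\circ T_{a,u}=r$. Further, for $s=1,-1,0$ the points
$$
T_{a,u}\circ\delta_q(0,s)=\left(a,\;sq^4+Q(a,a)+iu\right)
$$
fill $D^>_\pm$, $D^<_\pm$, $M_\pm$ respectively, so all three are homogeneous. Finally, the complex line $\{z_1=z_3=0,\ w=s\}$ lies in $D^>_\pm$ for $s=1$ and in $D^<_\pm$ for $s=-1$. By Liouville's theorem, every bounded holomorphic mapping of the domain is constant on this line. This gives the first of the three theorems.

\begin{theorem}\label{main}\sl
Each of the domains $D^>_\pm$, $D^<_\pm$ is holomorphically homogeneous, and none of them is biholomorphic to a bounded domain.
\end{theorem}

\section{The Automorphism Groups}\label{autogr}

Consider the linear automorphisms
\begin{equation}\label{L}
L:\quad
\begin{array}{l}
z_1\mapsto qe^{i\phi}z_1,\\
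z_2\mapsto q^2bz_1+q^3e^{i\phi}z_2+qdz_3,\\
z_3\mapsto-\ov{d}e^{i(\phi+\psi)}z_1+q^2e^{i\psi}z_3,\\
w\mapsto q^4w,
\end{array}
\end{equation}
where $q>0$, $\phi,\psi\in\RR$, $b,d\in\CC$ and
\begin{equation}\label{cond}
|d|^2+2q^3\re(e^{i\phi}\ov b)=0.
\end{equation}
Let $P_\pm$ be the set of all compositions $T_{a,u}\circ L$. Substituting (\ref{L}) into (\ref{T}) gives exactly the formula that defines $P_\pm$ in \cite{EI}, with the same names for the parameters. Expanding and using (\ref{cond}), we find
$$
r\circ L=q^4r-\left(|d|^2+2q^3\re(e^{i\phi}\ov b)\right)|z_1|^2=q^4r .
$$
Thus every element of $P_\pm$ maps each of $D^>_\pm$, $D^<_\pm$, $M_\pm$ onto itself.

For a domain $D$ we denote by $\Aut(D)$ its group of holomorphic automorphisms. By $\Aut(M_\pm)$ we denote the group of CR-automorphisms of $M_\pm$, that is, of diffeomorphisms $F$ of $M_\pm$ such that the components of $F$ and $F^{-1}$ are CR-functions. Smoothness of class $C^1$ will suffice.

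\begin{theorem}\label{domgroup}\sl
$\Aut(D^>_\pm)=\Aut(D^<_\pm)=P_\pm$.
\end{theorem}

\begin{theorem}\label{crgroup}\sl
$\Aut(M_\pm)=P_\pm$.
\end{theorem}

Both theorems are consequences of the next two statements.

\begin{lemma}\label{ext}\sl
Every CR-function of class $C^1$ on $M_\pm$, and every holomorphic function on $D^>_\pm$ or $D^<_\pm$, is the restriction of an entire function.
\end{lemma}

\begin{proposition}\label{entire}\sl
Every holomorphic automorphism of $\CC^4$ that maps $M_\pm$ onto itself belongs to $P_\pm$.
\end{proposition}

We deduce the theorems first. Recall that a holomorphic function on a domain is determined by its values on any non-empty piece of a real hypersurface. Let $F$ be an automorphism of $D^>_\pm$, $D^<_\pm$ or $M_\pm$. By Lemma \ref{ext}, $F$ and $F^{-1}$ extend to entire mappings, and by uniqueness the extensions are inverse to each other. Thus $F$ extends to an automorphism of $\CC^4$. The extension maps $M_\pm$ onto itself in all three cases, because $M_\pm$ is the boundary of both domains. By Proposition \ref{entire} it belongs to $P_\pm$, as required.
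\medskip

\noindent{\bf Proof of Lemma \ref{ext}:} We use the two-sided form of Lewy's extension theorem (see \cite{Le} and, for this formulation, \cite[Section 14.1]{Bo}):
\begin{quote}\sl
Let $M\subset\CC^n$ be a smooth real hypersurface whose Levi form at $p\in M$ has eigenvalues of both signs. Then there is a ball $B$ centred at $p$ such that every CR-function of class $C^1$ on $M$ agrees on $M\cap B$ with a function holomorphic on $B$.
\end{quote}
This applies to $M_\pm$ at the origin, where the Levi form is $\langle z,z\rangle$. Let $h$ be a CR-function on $M_\pm$. Each $h\circ\delta_q$ is again a CR-function on $M_\pm$, and so extends to the same ball $B$. Hence $h$ extends holomorphically to $\delta_q(B)$ for every $q>0$. These ellipsoids increase with $q$ and exhaust $\CC^4$, and by uniqueness the extensions fit together to give an entire function.

If $h$ is holomorphic on $D^>_\pm$, apply this to the restriction of $h(z,w+1)$ to $M_\pm$. We see that $h$ agrees with an entire function on $\{r=1\}$, and therefore on $D^>_\pm$. For $D^<_\pm$ use $h(z,w-1)$.\qed
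\medskip

\noindent{\bf Proof of Proposition \ref{entire}:} Write the automorphism as $F=(f,g)$, where $f=(f_1,f_2,f_3)$. Since $F(0)\in M_\pm$, we may replace $F$ by a suitable $T_{a,u}^{-1}\circ F$ and assume that $F(0)=0$. We must then show that $F$ has the form (\ref{L}), (\ref{cond}). We will twice use polarisation: an entire function of $(z,\ov\zeta)$ that vanishes for $\zeta=z$ vanishes identically.
\smallskip

{\it Step 1: $f$ does not depend on $w$.} The Segre variety of a point $p=(\zeta,\omega)\in\CC^4$ is the graph
$$
S_p:=\left\{(z,w)\in\CC^4: w=2Q(z,\zeta)-\ov\omega\right\}.
$$
The pairs $(x,p)$ with $x\in S_p$ are exactly those of the form
$$
x=\left(z,\,Q(z,\zeta)+it\right),\quad p=\left(\zeta,\,Q(\zeta,z)+i\ov t\,\right),\qquad z,\zeta\in\CC^3,\ t\in\CC .
$$
For such pairs, $g(x)+\ov{g(p)}-2Q(f(x),f(p))$ is an entire function of $(z,\ov\zeta,t)$. If $\zeta=z$ and $t$ is real, then $x=p\in M_\pm$ and this function equals $2r(F(p))=0$. It therefore vanishes identically, which says that $F(S_p)\subset S_{F(p)}$. The same holds for $F^{-1}$, so $F(S_p)=S_{F(p)}$ for all $p\in\CC^4$.

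Now let $p=(\zeta,\omega)$ and $p'=(\zeta',\omega')$ be distinct points. The graphs $S_p$ and $S_{p'}$ meet over the zeros of the polynomial
$$
z\mapsto 2Q(z,\zeta)-2Q(z,\zeta')-\ov{\omega}+\ov{\omega'} .
$$
If $\zeta=\zeta'$, this polynomial is a non-zero constant. If $\zeta\ne\zeta'$, its linear part $2\langle z,\zeta-\zeta'\rangle$ is non-zero, so it has a zero. Thus $S_p$ and $S_{p'}$ are disjoint if and only if $\zeta=\zeta'$. The bijection $F$ takes disjoint sets to disjoint sets, and hence $f(\zeta,\omega)=f(\zeta,\omega')$. From now on we write $f=f(z)$. Note that $f:\CC^3\to\CC^3$ is onto, since $F$ is.
\smallskip

{\it Step 2: for some $c\in\RR\setminus\{0\}$ we have $g=cw$ and}
\begin{equation}\label{key}
Q(f(z),f(\zeta))=c\,Q(z,\zeta).
\end{equation}
By Step 1, each $g(z,\cdot)$ is an injective entire function of one variable. Hence $g=c(z)w+g_0(z)$, where $c$ and $g_0$ are entire and $c$ has no zeros. The inclusion $F(M_\pm)\subset M_\pm$ now reads
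$$
Q(f(z),f(z))=\re\bigl(c(z)(Q(z,z)+it)+g_0(z)\bigr),\qquad z\in\CC^3,\ t\in\RR .
$$
The left-hand side does not involve $t$, so the holomorphic function $c$ is real-valued, and thus constant. Polarisation gives
$$
Q(f(z),f(\zeta))=c\,Q(z,\zeta)+\tfrac12\bigl(g_0(z)+\ov{g_0(\zeta)}\bigr).
$$
Setting $\zeta=0$ and using $f(0)=0$, $g_0(0)=0$, we obtain $g_0\equiv0$.
\smallskip

{\it Step 3: solution of} (\ref{key}). Let $V$ be the linear span of $z_1,z_2,z_3,z_1^2$. The functions $Q(\cdot,\eta)$ with $\eta\in\CC^3$ lie in $V$ and span it, as one sees by taking $\eta=(0,1,0)$, $(0,0,1)$, $(1,0,0)$, $(-1,0,0)$. Since $f$ is onto, (\ref{key}) shows that composition with $f$ takes each of these functions into $V$. Hence
$$
f_1,\ f_2,\ f_3,\ f_1^2\in V .
$$
In particular $\deg f_1^2\le2$, so $f_1$ is a linear form. Its square is a quadratic form lying in $V$, that is, a multiple of $z_1^2$. Therefore
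$$
f_1=\lambda z_1,\qquad f(z)=Az+z_1^2k
$$
for some $\lambda\in\CC$, $k\in\CC^3$ and some matrix $A$. The terms of bidegrees $(1,1)$, $(2,1)$ and $(2,2)$ in $(z,\ov\zeta)$ in (\ref{key}) give
\begin{equation}\label{three}
\langle Az,A\zeta\rangle=c\langle z,\zeta\rangle,\qquad
\langle k,A\zeta\rangle=0,\qquad
\langle k,k\rangle\pm|\lambda|^4=\pm c .
\end{equation}
By the first identity $A$ is invertible, so by the second $k=0$. By the third we can then write $\lambda=qe^{i\phi}$ and $c=q^4$ with $q>0$.

Let $(\beta_1,\beta_2,\beta_3)$ and $(\gamma_1,\gamma_2,\gamma_3)$ be the second and third rows of $A$. In the first identity of (\ref{three}), the coefficient of $z_2\ov{\zeta_2}$ gives $\gamma_2=0$. The coefficients of $z_2\ov{\zeta_1}$, $z_3\ov{\zeta_3}$, $z_3\ov{\zeta_1}$ and $z_1\ov{\zeta_1}$ then give
$$
\ov\lambda\beta_2=q^4,\quad|\gamma_3|^2=q^4,\quad
\ov\lambda\beta_3+\gamma_3\ov{\gamma_1}=0,\quad
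|\gamma_1|^2+2\re(\lambda\ov{\beta_1})=0 .
$$
Define $b$ and $d$ by $\beta_1=q^2b$ and $\beta_3=qd$. The first three equations say that $\beta_2=q^3e^{i\phi}$, $\gamma_3=q^2e^{i\psi}$ for some $\psi\in\RR$, and $\gamma_1=-\ov de^{i(\phi+\psi)}$. The fourth is (\ref{cond}). Thus $F=(Az,q^4w)$ is one of the mappings $L$.

This completes the proof of the proposition, and with it the proofs of Theorems \ref{domgroup} and \ref{crgroup}.\qed

\begin{remark}\label{mean}\rm
Theorem \ref{domgroup} uses only the part of Lemma \ref{ext} about holomorphic functions, and this part can also be proved without Lewy's theorem. Let $h$ be holomorphic on $D=\{sr>0\}$, where $s=1$ or $s=-1$. Fix $R>1$ and put $p_0=(0,0,0,s)$, $e_1=(1,0,0,0)$ and $v=(1,-sN,0,0)$ with $N>0$. For $p\in\CC^4$ and $\xi\in\CC$ we have
$$
s\,r(p+\xi v)=s\,r(p+\xi e_1)+2N\left(|\xi|^2+\re(\ov{p_1}\xi)\right).
$$
If $N$ is large enough, this is positive whenever $|p|<R$ and $|\xi|=2R$. It is also positive for $p=p_0$ and $|\xi|\le2R$, being at least $1-|\xi|^4+2N|\xi|^2$. Hence
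$$
p\mapsto\frac1{2\pi}\int_0^{2\pi}h\left(p+2Re^{i\theta}v\right)d\theta
$$
is holomorphic for $|p|<R$, and by the mean value property it equals $h$ near $p_0$. Since $R$ is arbitrary and $D$ is connected, $h$ is the restriction of an entire function.
\end{remark}

\end{document}
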